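\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Round}{\mathrm{Round}}

\title{Online Chore Division for Arriving Agents:\\ Twice the Maximin Share Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a fixed set of indivisible chores and $n$ agents with additive costs who arrive one at a time. Each agent receives her bundle on arrival, and no chore may be left over at the end. Without information about future agents, no deterministic algorithm beats the trivial approximation ratio $n$ for the \emph{maximin share} (MMS). When the costs come from a known list of $k$ \emph{types}, the best known ratio is $O(\log k)$, or $3$ for binary costs with $k\le n$, against a lower bound of $2$ \citep{LLMW26}. We show that the optimal ratio is \emph{exactly} $2$ for all additive costs, for every $k$ between a constant and $2^{\Omega(n)}$. This range is the largest possible up to the constant in the exponent. Our algorithm is deterministic and runs in polynomial time. It attaches a countdown to every chore and defers the countdown when the chore is too costly for the current agent. A randomized version needs no knowledge of the types. Against an oblivious adversary it is $2$-MMS except with probability $e^{-\Omega(n)}$, an optimal ratio that was known only for binary costs \citep{LWW26}. Finally, the deterministic guarantee extends to agents whose costs are arbitrary nonnegative combinations of a limited number of known cost functions.
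\end{abstract}

\section{Introduction}

Dividing work is as old a problem as dividing wealth, and it has the same obstacle: when tasks cannot be split, an exactly proportional division may not exist. The \emph{maximin share} of \citet{Budish11}, studied for chores by \citet{ARSW17}, is the standard substitute. It is the cost of the worst bundle in the best partition of the chores into $n$ bundles. With additive costs that are all known in advance, every agent can be kept within a factor $13/11$ of this benchmark \citep{HS23}.

Often, however, the tasks are known before the people who will do them. An organizer with a list of jobs and $n$ volunteers learns what a volunteer finds hard only when she shows up, and has to give her a share on the spot. \citet{KMS25} introduced this \emph{agent-arrival} model for goods, and \citet{LLMW26} adapted it to chores. In the worst case nothing useful can be done. If each new agent dislikes exactly the chores that are still unassigned, no deterministic algorithm has a ratio below $n$, which is the ratio of an arbitrary allocation.

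Two ways around this have been explored. The first assumes that the cost functions belong to a known list of $k$ types. \citet{LLMW26} ask whether a constant ratio is then possible. They obtain $O(\min\{\log k,\log(kn)/\log\log(kn)\})$ for additive costs, and $3$ for binary costs when $k\le n$. They also prove that no ratio below $2$ is possible with constantly many types, and that no constant works for all $k$. The second way is to randomize against an oblivious adversary. \citet{LWW26} show that $2$ is then the optimal high-probability ratio for binary costs, and they reach $2+o(1)$ for additive costs. The optimal deterministic ratio was thus open even for binary costs with $k\le n$. So was the question of whether the ratio $2$ itself can be attained for additive costs.

We answer both questions for large $n$. Our algorithm resembles the Deferred-Priority algorithm of \citet{ALMT25}, which was designed for a different problem: goods that arrive online and have two possible values per agent. There, each agent carries countdowns that record how much longer she can wait, and her priority rises as they fall. High and low values are handled separately, and a counting invariant ensures that few agents are urgent at once. In our problem it is the \emph{chores} that wait, and they carry the countdowns. We borrow the separate handling of high and low values, although the analysis has to be different.

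\medskip
\noindent\textbf{Contribution and Technical Considerations.}
Our results hold for arbitrary nonnegative additive costs and any number of chores.
\begin{itemize}[leftmargin=20pt,topsep=3pt,itemsep=3pt]
\item We give a randomized algorithm that knows nothing about the types. It is $2$-MMS except with probability $2k\,e^{-n/10^6}$, even if the adversary chooses each arriving type adaptively from a fixed list of $k$ (Theorem~\ref{thm:main}). This includes every oblivious adversary (Corollary~\ref{cor:oblivious}).
\item When the list is known and $k\le e^{n/10^6}$, we obtain a deterministic polynomial-time algorithm that is always $2$-MMS (Theorem~\ref{thm:det}). Hence the optimal ratio is exactly $2$ for $36\le k\le e^{n/10^6}$ (Corollary~\ref{cor:tight}), while $2$ is unattainable for $k=2^{16n}$ (Theorem~\ref{thm:many}).
\item The deterministic guarantee is unchanged if the list is only approximately correct. It therefore applies to infinite families, such as all nonnegative combinations of up to $\Omega(n/\log n)$ known cost functions (Theorem~\ref{thm:cover} and Corollary~\ref{cor:cone}).
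\end{itemize}
We have not optimized the constants, and the results are meaningful only for large $n$.

There are two obstacles. First, when few agents remain, some type may find the remaining chores far more costly than average, so the work must be essentially finished while a constant fraction of the agents is still to come. This makes the average load exceed one share, and the usual rounding adds one more chore, which overshoots $2$. We avoid the overshoot by giving each early agent \emph{either} high-cost \emph{or} low-cost chores. Second, a countdown common to all chores cannot be run down to zero safely for exponentially many types. We therefore switch to individual countdowns, which are deferred when the current agent cannot afford them. One product potential bounds both her cost and the number of deferrals.

\medskip
\noindent\textbf{Further Related Work.}
Two of our tools come from the closest earlier papers. \citet{LLMW26} introduce the idea of using a potential to keep the remaining chores cheap for all types at once, which they call a \emph{universal residual} and apply to binary costs. For additive costs they fix one partition in advance, and they show that this approach cannot beat $\Omega(\log k/\log\log k)$. \citet{LWW26} offer every remaining chore with a scheduled probability and round the probabilities in pairs. Their rounding is essentially our Lemma~\ref{lem:round}, a form of pipage and dependent rounding \citep{AS04,Srinivasan01}. Its derandomization through concave estimators is also known \citep{HO14}. The two-mode rounding and the deferred countdowns are what we add. The impossibility results in Section~\ref{sec:lower} are explicit versions of known ones, included to make the paper self-contained.

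For goods and arriving agents the picture is different, as the optimal deterministic guarantee with $k$ known types is of order $1/\sqrt{k}$ \citep{KMS25,Zhou26}. Randomized algorithms for goods are studied by \citet{CHKMS26} and \citet{LWW26}. If instead the chores arrive and the agents are fixed, the optimal deterministic ratio is $n$ \citep{STWZ25}, and $2-1/n$ is achievable when total costs are known \citep{ZBW23}.

\section{Preliminaries}

Let $M$ be a finite set of chores. A \emph{type} is an additive function $c:2^M\to\mathbb{R}_{\ge0}$, and we write $c(e)$ for $c(\{e\})$. It is \emph{binary} if every $c(e)$ is $0$ or $1$. The algorithm knows $M$ and the number $n$ of agents. At step $t$ an agent reveals her type $c_t$ and irrevocably receives a set $X_t$ of unassigned chores. The sets $X_1,\dots,X_n$ must partition $M$. Throughout, $R$ denotes the set of currently unassigned chores.

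\begin{definition}[$\rho$-MMS]
The \emph{maximin share} of type $c$ is $\mu(c)=\min\max_j c(P_j)$, where the minimum is over all partitions $(P_1,\dots,P_n)$ of $M$. An allocation is \emph{$\rho$-MMS} if $c_t(X_t)\le\rho\,\mu(c_t)$ for every $t$.
\end{definition}

\begin{definition}[$k$-Type Instances]
In a \emph{$k$-type instance}, a family $\C$ of at most $k$ types is fixed before the first arrival. The adversary picks each $c_t\in\C$ after seeing $X_1,\dots,X_{t-1}$. The types are \emph{known} if $\C$ is given to the algorithm, and \emph{hidden} otherwise.
\end{definition}

An \emph{oblivious} adversary fixes arbitrary types $c_1,\dots,c_n$ in advance. This is a special case of an $n$-type instance with hidden types.

Let $\tau(c)=\max\{c(M)/n,\ \max_e c(e)\}$, so that $\tau(c)\le\mu(c)$. An agent with $\tau(c)=0$ can take all remaining chores for free, so we ignore such types. Outside Section~\ref{sec:lower} we \emph{normalize} each type to have $\tau(c)=1$. Then
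\begin{equation}\label{eq:norm}
c(e)\le1\ \text{ for all } e\in M,\qquad c(M)\le n,
\end{equation}
and it suffices to give every agent cost at most $2$. In particular, we never compute a maximin share.

We use the following rounding procedure. For $a,y\in[0,1]^S$, let $G_a(y)=\prod_{e\in S}(1-a_ey_e)$. For $X\subseteq S$, let $G_a(X)=\prod_{e\in X}(1-a_e)$, the value of $G_a$ at the indicator vector of $X$.

\begin{lemma}\label{lem:round}
Let $S$ be a finite set, $q\in[0,1]^S$, $W>0$, and $w:S\to[0,W]$. A polynomial-time randomized procedure $\Round(S,q,w)$ returns a set $X\subseteq S$ such that:
\begin{enumerate}[leftmargin=20pt,topsep=3pt,itemsep=2pt]
\item Always $w(X)<\sum_e q_ew(e)+W$, and $X$ contains every $e$ with $q_e=1$.
\item $\E[G_a(X)]\le G_a(q)$ for every $a\in[0,1]^S$.
\end{enumerate}
Moreover, given a nonnegative combination $G=\sum_i b_iG_{a^i}$, one can deterministically find in polynomial time a set $X$ that satisfies part 1 and $G(X)\le G(q)$.
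\end{lemma}

\begin{proof}
Start from $y=q$ and raise $y_e$ to $1$ whenever $w(e)=0$. This does not increase any $G_a$. While there are two fractional coordinates $e$ and $f$, consider the points obtained by adding $x/w(e)$ to $y_e$ and subtracting $x/w(f)$ from $y_f$, where $x$ ranges over the maximal interval that keeps $y$ in $[0,1]^S$. The sum $\sum_g y_gw(g)$ is constant on this segment. Each $G_a$ is concave on it, being a nonnegative constant times the product of a nonincreasing and a nondecreasing affine function of $x$. Move to one of the two endpoints at random, with $\E[x]=0$. By concavity, $G_a$ does not increase in expectation. At least one more coordinate becomes integral.

At the end at most one coordinate is fractional, and we raise it to $1$. This adds less than $W$ to the weight and does not increase any $G_a$. Let $X$ be the support of $y$. For the deterministic version, always move to the endpoint where the concave function $G$ is smaller. If the surviving fractional coordinate is always paired with an untouched one, its value is determined by the preserved weight, so all numbers have polynomial length.
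\end{proof}

\section{Impossibility Results Hold Even for Binary Costs}\label{sec:lower}

We begin with the two limits that our algorithm will match. The first is an explicit form of the lower bounds of $2$ due to \citet{LLMW26} and \citet{LWW26}.

\begin{theorem}\label{thm:two}
Let $n\ge18$ and $\rho<2$. There are $36$ known binary types for which no deterministic algorithm is always $\rho$-MMS. Moreover, every randomized algorithm fails to be $\rho$-MMS with probability at least $1/35$ on some fixed sequence of these types.
\end{theorem}

\begin{proof}
Split $2n$ chores into seven groups, each of size at most $\lceil2n/7\rceil$. Any three groups contain at most $3(2n+6)/7\le n$ chores. One type has cost $1$ for every chore, and its share is $2$. For each of the $35$ triples of groups, add a type that has cost $1$ for exactly $n$ chores, all outside these three groups. Its share is $1$.

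The first agent has the first type. The other $n-1$ agents have a common type, chosen uniformly from the other $35$. If the first agent receives four or more chores, her ratio is at least $2$. Otherwise her chores lie in some triple of groups, and with probability at least $1/35$ this is the chosen triple. Then $n$ costly chores remain for $n-1$ agents, so one of them has ratio at least $2$. Averaging over the $35$ sequences gives both statements.
\end{proof}

The second limit uses the nested construction of \citet{LLMW26}.

\begin{theorem}\label{thm:many}
For $n\ge4$, no deterministic algorithm is $2$-MMS on all instances with $2^{16n}$ known binary types.
\end{theorem}

\begin{proof}
Take $16n$ chores and all binary types. Each arriving agent has cost $1$ exactly on the current set $R$. Her share is at most $(|R|+n)/n$, so she takes at most $2(|R|+n)/n$ chores. Thus each step preserves at least a $1-2/n$ fraction of $|R|+n$. After $n$ steps, $|R|+n\ge17n(1-2/n)^n\ge17n/16$, and some chore is unassigned.
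\end{proof}

\section{A Tight Algorithm}\label{sec:alg}

Suppose that every chore carries a countdown $\ell$, is given to the arriving agent with probability $1/\ell$, and otherwise has its countdown reduced by one. If the countdowns start at $9n/10$, all chores are gone while a tenth of the agents is still to come, and each agent expects a cost of at most $10/9$. Algorithm~\ref{alg:main} turns this expectation into a worst-case bound of $2$.

In Phase 1 the countdown is common and large. Call a chore \emph{high} for the current agent if it costs her more than $2/3$, and \emph{low} otherwise. She can afford any two high chores. She can also afford a fractional set of low chores of cost $4/3$, together with its rounding error. Either option removes at least $4/3$ of her cost, which leaves enough slack to choose between the two at random.

In Phase 2 each chore has its own countdown, so that a chore with a small countdown has high priority. If a chore is too costly for the current agent relative to its countdown, it is \emph{deferred}: it is not offered, and its countdown does not move. We will see that few chores are deferred at any one step. Few chores then survive the phase, and in Phase 3 they are handed out two at a time.

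From now on $n\ge4000$. We set
\[
d=\lfloor n/60\rfloor,\qquad L=\lceil 9n/10\rceil,\qquad D=2d,\qquad \varepsilon=e^{-n/10^6},
\]
and note that $d\ge n/61>20$. During Phase 2, with individual countdowns $\ell_e$, let
\[
\Psi(c)=\prod_{e\in R}\Big(1+\frac{D\,c(e)}{\ell_e}\Big).
\]
To \emph{abort} means to give all of $R$ to the current agent.

\begin{algorithm}[ht]
\caption{Deferred-Countdown$(M,n)$}\label{alg:main}
\begin{algorithmic}[1]
\State $R\gets M$
\For{$\ell=L,L-1,\dots,d+1$} \Comment{Phase 1: a common countdown}
  \State Let $c$ be the type of the next agent. \textbf{If} $c(R)>6\ell/5$, abort.
  \State $H\gets\{e\in R: c(e)>2/3\}$;\quad $p\gets |H|/(2\ell)+1/20$
  \State With probability $p$: $X\gets\Round(H,\ q\equiv 1/(p\ell),\ w\equiv1)$ \Comment{High mode}
  \State Otherwise: $X\gets\Round(R\setminus H,\ q\equiv 1/((1-p)\ell),\ w=c)$ \Comment{Low mode}
  \State Give $X$ to the agent;\quad $R\gets R\setminus X$
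\EndFor
\State $\ell_e\gets D$ for every $e\in R$
\For{each of the next $2D$ agents} \Comment{Phase 2: individual countdowns}
  \State Let $c$ be her type. \textbf{If} $\Psi(c)>2^D$, abort.
  \State $O\gets\{e\in R: D\,c(e)\le\ell_e\}$ \Comment{$O$ is offered, $R\setminus O$ is deferred}
  \State $X\gets\Round(O,\ q_e=1/\ell_e,\ w=c)$
  \State Give $X$ to the agent;\quad $R\gets R\setminus X$;\quad $\ell_e\gets\ell_e-1$ for every $e\in O\setminus X$
\EndFor
\State Give each later agent $\min\{2,|R|\}$ unassigned chores. \Comment{Phase 3}
\end{algorithmic}
\end{algorithm}

An offered chore with countdown $1$ has $q_e=1$ and is assigned, so the countdowns stay positive.

\begin{theorem}\label{thm:main}
Let $n\ge4000$. Algorithm~\ref{alg:main} has the following properties.
\begin{enumerate}[leftmargin=20pt,topsep=3pt,itemsep=2pt]
\item If it does not abort, it assigns all chores and every agent has cost at most $2$. In particular, the allocation is $2$-MMS.
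\item On every $k$-type instance with hidden types, it aborts with probability at most $2k\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1]
The first two phases use $L-d+2D=L+3d$ agents. Since $L+5d\le 9n/10+1+n/12\le n$, at least $D$ agents are left for Phase 3. By \eqref{eq:norm}, each of them has cost at most $2$. The next two claims deal with the other agents.

\begin{claim}\label{cl:modes}
In a step of Phase 1 that does not abort, $p$ and $1-p$ are at least $1/20$, both calls to $\Round$ are well defined, and the agent has cost at most $2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:modes}]
Clearly $p\ge1/20$. From $|H|\le\frac32c(H)$ and $c(R)\le6\ell/5$ we get
\[
1-p\ \ge\ \frac{19}{20}-\frac{3c(R)}{4\ell}+\frac{3c(R\setminus H)}{4\ell}\ \ge\ \frac1{20}+\frac{3c(R\setminus H)}{4\ell}.
\]
Hence every $q_e$ is at most $20/\ell\le1$. In the high mode, $\sum_eq_e=|H|/(p\ell)\le2$. Lemma~\ref{lem:round} with $W=1$ gives $|X|<3$, so $c(X)\le2$. In the low mode, $\sum_eq_ec(e)=c(R\setminus H)/((1-p)\ell)\le4/3$. Lemma~\ref{lem:round} with $W=2/3$ gives $c(X)<2$.
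\end{proof}

The second claim is our counterpart of the counting invariant of \citet{ALMT25}. It says that few chores are both urgent and costly.

\begin{claim}\label{cl:defer}
In a step of Phase 2 that does not abort, at most $D$ chores are deferred and the agent has cost at most $2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:defer}]
We have $\log_2(1+x)\ge x$ for $x\in[0,1]$, and $\log_2(1+x)\ge1$ for $x>1$. Applying this to each factor of $\Psi(c)$,
\[
\sum_{e\in O}\frac{D\,c(e)}{\ell_e}+|R\setminus O|\ \le\ \log_2\Psi(c)\ \le\ D.
\]
Thus $|R\setminus O|\le D$ and $\sum_{e\in O}q_ec(e)\le1$. Lemma~\ref{lem:round} with $W=1$ gives $c(X)<2$.
\end{proof}

It remains to count the chores that survive Phase 2. Such a chore was offered at most $D-1$ times, so it was deferred in at least $D+1$ of the $2D$ steps. By Claim~\ref{cl:defer}, there are at most $2D^2$ deferrals in total. Fewer than $2D$ chores therefore survive, and Phase 3 assigns all of them.
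\end{proof}

For part 2 we track every type, whether or not an agent of that type ever arrives. In Phase 2 we use $\Psi$. In Phase 1 we use a product of the same form with a smaller coefficient. Let $\lambda=d/400$, and define
\[
\Phi_\ell(c)=\prod_{e\in R}\Big(1+\frac{\lambda\,c(e)}{\ell}\Big),\qquad
\kappa_\ell=1+\frac{15\lambda^2}{(\ell-1)^2}.
\]
Here $R$ is the set of chores that remain when the common countdown equals $\ell$. In particular, $\Phi_d$ refers to the end of Phase 1. The next lemma is proved in Section~\ref{sec:potential}. Its expectations are conditional on the history and on the type of the current agent.

\begin{lemma}\label{lem:potential}
Let $c$ be any normalized type, not necessarily that of the current agent.
\begin{enumerate}[leftmargin=22pt,topsep=3pt,itemsep=2pt,label=(\alph*)]
\item If $d\le\ell\le L$ and $\Phi_\ell(c)\le e^{1.19\lambda}$, then $c(R)\le1.193\,\ell$.
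\item If the step of Phase 1 with countdown $\ell$ does not abort and $c(R)\le6\ell/5$, then $\E[\Phi_{\ell-1}(c)]\le\kappa_\ell\,\Phi_\ell(c)$.
\item A step of Phase 2 that does not abort does not increase $\Psi(c)$ in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
For $\ell=L,L-1,\dots,d$, let
\[
Z_\ell=e^{-1.19\lambda}\,\Big(\prod_{j=d+1}^{\ell}\kappa_j\Big)\sum_{c\in\C}\Phi_\ell(c).
\]
By \eqref{eq:norm}, $\Phi_L(c)\le e^{\lambda n/L}\le e^{10\lambda/9}$. Also,
\[
\ln\prod_{j=d+1}^{L}\kappa_j\ \le\ 15\lambda^2\sum_{j\ge d}\frac1{j^2}\ \le\ \frac{15\lambda^2}{d-1}\ \le\ \frac{16\lambda^2}{d}\ =\ 0.04\lambda.
\]
Since $1.19-10/9-0.04>0.038$, it follows that
\begin{equation}\label{eq:Z}
Z_L\ \le\ k\,e^{-0.038\lambda}\ \le\ k\,e^{-d/12000}\ \le\ k\varepsilon.
\end{equation}
Suppose that $Z_\ell\le1$ for some $\ell>d$. By Lemma~\ref{lem:potential}(a), every $c\in\C$ has $c(R)\le6\ell/5$. So the next step does not abort, whichever type arrives, and Lemma~\ref{lem:potential}(b) gives $\E[Z_{\ell-1}]\le Z_\ell$. The sequence $Z_L,\dots,Z_d$, frozen as soon as it exceeds $1$, is therefore a nonnegative supermartingale. By Markov's inequality applied to its last term, it exceeds $1$ with probability at most $k\varepsilon$.

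Assume that this does not happen. Then Phase 1 ends with $c(R)\le1.2d$ for every $c\in\C$, again by Lemma~\ref{lem:potential}(a). During Phase 2, let
\[
Y=e^{-1.3d}\sum_{c\in\C}\Psi(c).
\]
All countdowns start at $D$, so initially $\Psi(c)\le e^{c(R)}\le e^{1.2d}$ and
\begin{equation}\label{eq:Y}
Y\ \le\ k\,e^{-0.1d}\ \le\ k\varepsilon.
\end{equation}
While $Y\le1$, every $c\in\C$ has $\Psi(c)\le e^{1.3d}<4^d=2^D$. So the next step does not abort, and by Lemma~\ref{lem:potential}(c) it does not increase $Y$ in expectation. As before, $Y$ exceeds $1$ with probability at most $k\varepsilon$. Adding the two probabilities completes the proof.
\end{proof}

Taking $k=n$ gives the following. Its ratio is optimal by Theorem~\ref{thm:two}.

\begin{corollary}\label{cor:oblivious}
Let $n\ge4000$. For arbitrary additive costs chosen by an oblivious adversary, Algorithm~\ref{alg:main} returns a $2$-MMS allocation with probability at least $1-2n\,e^{-n/10^6}$.
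\end{corollary}

\subsection{Proving Lemma~\ref{lem:potential}}\label{sec:potential}

Parts (b) and (c) rest on one identity. For $\ell\ge2$ and $b\ge0$, put $u=1+b/(\ell-1)$ and $a=1-1/u$. Then
\begin{equation}\label{eq:identity}
u(1-a)=1\qquad\text{and}\qquad u\Big(1-\frac a\ell\Big)=1+\frac b\ell.
\end{equation}
In words, if a chore is removed with probability $1/\ell$ and otherwise has its countdown reduced, then its factor in the product is unchanged on average.

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
\emph{Part (a).} Each $x=\lambda c(e)/\ell$ lies in $[0,1/400]$, so $\ln(1+x)\ge x/(1+x)\ge\frac{400}{401}x$. Hence $\frac{400}{401}\lambda c(R)/\ell\le1.19\lambda$, which gives $c(R)\le1.193\,\ell$.

\medskip
\noindent\emph{Part (b).} Let $z=\lambda/(\ell-1)\le1/400$. For $e\in R$, put $u_e=1+zc(e)$ and $a_e=1-1/u_e\le zc(e)$. Let $U=\prod_{e\in R}u_e$, where $R$ is the set of chores remaining before the step. With $H$ as defined by the current agent, put
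\[
x_1=\frac1\ell\sum_{e\in H}a_e,\qquad x_2=\frac1\ell\sum_{e\in R\setminus H}a_e,\qquad x=x_1+x_2.
\]
The assumption on $c(R)$ gives $x\le1.2z\le0.003$. By \eqref{eq:identity},
\[
\Phi_{\ell-1}(c)=U\,G_a(X)\qquad\text{and}\qquad
\Phi_\ell(c)=U\prod_{e\in R}\Big(1-\frac{a_e}{\ell}\Big)\ge U(1-x).
\]
Part 2 of Lemma~\ref{lem:round}, applied in each of the two modes, bounds $\E[\Phi_{\ell-1}(c)]$ by
\begin{equation}\label{eq:modes}
p\,U\prod_{e\in H}\Big(1-\frac{a_e}{p\ell}\Big)+(1-p)\,U\prod_{e\in R\setminus H}\Big(1-\frac{a_e}{(1-p)\ell}\Big).
\end{equation}
For $y\ge0$ we have $1-y\le e^{-y}\le1-y+y^2/2$, and $p,1-p\ge1/20$ by Claim~\ref{cl:modes}. So \eqref{eq:modes} is at most
\begin{align*}
U\Big(p\,e^{-x_1/p}+(1-p)\,e^{-x_2/(1-p)}\Big)
&\le U\Big(1-x+\frac{x_1^2}{2p}+\frac{x_2^2}{2(1-p)}\Big)\\
&\le U(1-x)\Big(1+\frac{10x^2}{1-x}\Big)\ \le\ \kappa_\ell\,\Phi_\ell(c).
\end{align*}
The last step uses $10x^2/(1-x)\le14.4z^2/0.997\le15z^2$.

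\medskip
\noindent\emph{Part (c).} Deferred chores keep their factors in $\Psi(c)$. For $e\in O$, put $u_e=1+Dc(e)/(\ell_e-1)$ if $\ell_e\ge2$, and $u_e=1$ if $\ell_e=1$. Let $a_e=1-1/u_e$. Since the offered chores with $\ell_e=1$ always belong to $X$, the contribution of $O$ to $\Psi(c)$ after the step is $\big(\prod_{e\in O}u_e\big)G_a(X)$. By Lemma~\ref{lem:round}, its expectation is at most
\begin{equation}\label{eq:phase2}
\prod_{e\in O}u_e\Big(1-\frac{a_e}{\ell_e}\Big)\ \le\ \prod_{e\in O}\Big(1+\frac{D\,c(e)}{\ell_e}\Big).
\end{equation}
Here the factors with $\ell_e\ge2$ agree by \eqref{eq:identity}, and the other factors on the left equal $1$. The right-hand side is the contribution of $O$ before the step.
\end{proof}

\section{The Power of Knowing the Types}\label{sec:known}

The quantities $Z_\ell$ and $Y$ have so far appeared only in the analysis. An algorithm that knows $\C$ can control them directly, and then it needs no randomness.

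\begin{theorem}\label{thm:det}
Let $n\ge4000$ and $k\le e^{n/10^6}$. There is a deterministic algorithm that returns a $2$-MMS allocation on every instance with $k$ known additive types. It runs in time polynomial in $n$ and the length of the list $\C$.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:main} and replace its random choices so that $Z_\ell\le1$ throughout Phase 1 and $Y\le1$ throughout Phase 2. As shown in the proof of Theorem~\ref{thm:main}, the algorithm then never aborts. Part 1 of that theorem uses only part 1 of Lemma~\ref{lem:round}, so it continues to apply.

By \eqref{eq:Z}, $Z_L\le k\varepsilon\le1$. Consider a step of Phase 1 with $Z_\ell\le1$, so that every type satisfies the hypothesis of Lemma~\ref{lem:potential}(b). As a function of the bundle $X$, the sum $G(X)=\sum_{c\in\C}\Phi_{\ell-1}(c)$ is a nonnegative combination of functions $G_a$. Apply the deterministic version of Lemma~\ref{lem:round} to $G$ in the high mode and in the low mode, obtaining bundles $X'$ and $X''$. Then $pG(X')+(1-p)G(X'')$ is at most the sum of \eqref{eq:modes} over $c\in\C$. We showed that this sum is at most $\kappa_\ell\sum_c\Phi_\ell(c)$. Assigning the bundle with the smaller value of $G$ thus gives $Z_{\ell-1}\le Z_\ell$.

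By \eqref{eq:Y}, Phase 2 starts with $Y\le1$. In each step, the new value of $\sum_{c\in\C}\Psi(c)$ is again a nonnegative combination of functions $G_a(X)$. The deterministic version of Lemma~\ref{lem:round} and \eqref{eq:phase2} give a bundle for which $Y$ does not increase.

The exponential factors in $Z_\ell$ and $Y$ play no role in these choices. For rational costs, the algorithm only evaluates sums of products of rational numbers of polynomial length.
\end{proof}

Together with Theorem~\ref{thm:two}, this determines the optimal ratio.

\begin{corollary}\label{cor:tight}
For $36\le k\le e^{n/10^6}$, the best ratio that a deterministic algorithm can guarantee with $k$ known types is exactly $2$, both for additive and for binary costs. In particular, this holds for $k=n$ once $n$ is large enough.
\end{corollary}

\section{Going Beyond Finitely Many Types}

A list of types is rarely exact. Fortunately, the two tests in Algorithm~\ref{alg:main} leave some room, and small errors do not affect the ratio at all. Say that a family $\C$ of normalized types \emph{covers} a normalized type $c$ if some $c'\in\C$ satisfies $c(e)\le1.005\,c'(e)$ for all $e\in M$.

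\begin{theorem}\label{thm:cover}
Let $n\ge4000$, and let $\C$ be a known family of at most $e^{n/10^6}$ types. If $\C$ covers the type of every arriving agent, the algorithm of Theorem~\ref{thm:det} returns a $2$-MMS allocation with respect to the agents' true costs.
\end{theorem}

\begin{proof}
Each step uses the true type $c$ of the current agent, while $Z_\ell$ and $Y$ are sums over $\C$. The proof of Theorem~\ref{thm:det} uses $c\in\C$ only to exclude an abort. Let $c'\in\C$ satisfy $c\le1.005\,c'$. In Phase 1, $Z_\ell\le1$ and Lemma~\ref{lem:potential}(a) give $c(R)\le1.005\cdot1.193\,\ell<6\ell/5$. In Phase 2, $Y\le1$ and the inequality $1+1.005x\le(1+x)^{1.005}$ give $\Psi(c)\le\Psi(c')^{1.005}\le e^{1.31d}<2^D$.
\end{proof}

For instance, suppose that each chore has $r$ public attributes, such as duration, distance and effort, and that each agent weighs these attributes in her own way.

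\begin{corollary}\label{cor:cone}
Let $f_1,\dots,f_r$ be known types, where $r\ge1$ and $r\ln(200r+1)\le n/10^6$. There is a deterministic algorithm that returns a $2$-MMS allocation whenever every arriving type is a nonnegative combination of $f_1,\dots,f_r$. For fixed $r$, it runs in polynomial time.
\end{corollary}

\begin{proof}
Normalize each $f_j$. Let $\C$ consist of the normalizations of all nonzero combinations whose coefficients are multiples of $1/(200r)$ in $[0,1]$. Then $|\C|\le(200r+1)^r\le e^{n/10^6}$. The function $\tau$ is monotone, subadditive and positively homogeneous. So if $c=\sum_jw_jf_j$ is normalized, then $w_j=\tau(w_jf_j)\le1$ for every $j$. Round each $w_j$ up to a multiple of $1/(200r)$, and call the resulting type $\hat c$. We have $c\le\hat c$ and $\tau(\hat c)\le1+r/(200r)=1.005$. Hence $\hat c/\tau(\hat c)\in\C$ shows that $\C$ covers $c$, and Theorem~\ref{thm:cover} applies.
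\end{proof}

\section{Discussion and Open Questions}

Assigning chores to arriving agents costs a factor of exactly $2$ over a wide range of assumptions. The answer is the same for binary and for additive costs, for a few dozen and for exponentially many known types, and, with high probability, for an oblivious adversary with unrestricted costs. Giving the chores countdowns, which resemble those of \citet{ALMT25} for agents, is what lets the algorithm finish the work safely for so many types.

Our analysis needs $n$ to be large. It does not decide whether $2$ is achievable for $k\le n$ and \emph{every} $n$, and it does not give the optimal ratio for fewer than $36$ types. Theorems~\ref{thm:many} and~\ref{thm:det} show that the ratio $2$ is lost at $k=2^{\Theta(n)}$, but the constants in the two exponents are far apart. Finally, the algorithm of Corollary~\ref{cor:cone} takes time exponential in $r$, and it would be useful to have one that is polynomial in $r$.

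\end{document}
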